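\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defn}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\title[Photon surfaces of stationary spacetimes]{Photon surfaces of stationary
spacetimes. Uniqueness of the Schwarzschild lens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A photon surface is a timelike hypersurface which is light-convex from both
sides. We prove that an asymptotically flat, standard stationary, vacuum
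$(n+1)$-spacetime, $n\geq 3$, bounded by stationary photon surfaces with compact
sections, is the exterior of the photon sphere of a Schwarzschild spacetime. The
lapse is not assumed to be constant on the boundary, so this settles the
uniqueness problem for static photon surfaces studied perturbatively by Yoshino.
Neither staticity nor connectedness of the boundary is assumed. The same
conclusion is obtained for boundaries which confine massive particles of a fixed
unbound energy. In spacetime dimension four, with non-zero mass, the invariance of
the photon surface is also removed: any piece of a photon surface transverse to
the stationary vector field forces the end to be Schwarzschild. The main tool is a
conformal doubling across cylindrical necks, whose scalar curvature is
non-negative only in a spectral sense.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that an isolated object in equilibrium is surrounded by a closed surface
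along which light can travel forever, in every tangent direction. Can that surface
be distorted? Can the field outside it rotate? Can several such objects coexist?
We will see that, if the exterior is empty and has no ergoregion, the three answers
are negative.

The natural framework is that of {\em light-convexity}. Caponio, Germinario and
S\'anchez \cite{cgs} showed that this property of the boundary of a stationary
region governs the existence and the multiplicity of the light rays confined in
it, and characterized it in terms of the Randers metric attached to the spacetime
\cite{cjs}. In the Schwarzschild spacetime of mass $m$, the exterior of a sphere of
radius $\varrho>2m$ is light-convex exactly when $\varrho\leq 3m$
\cite[Sect.~4.3]{cgs}. At the threshold $\varrho=3m$ both sides are light-convex.
Hypersurfaces with this property are called {\em photon surfaces}, and they are
the totally umbilic timelike hypersurfaces \cite{cve,per}. The one at $\varrho=3m$
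produces the edge of the shadow of the black hole, and the infinite sequence of
images of each source accumulates at that edge.

Cederbaum \cite{ced} proved the first theorem characterizing the Schwarzschild
spacetime by a photon surface. Cederbaum and Galloway \cite{cg1,cg2} allowed
several components, higher dimensions and time-dependent surfaces; other proofs
appear in \cite{rau,ccls}. Analogous surfaces for massive particles were studied
in \cite{kbg1,kbg2}. In these uniqueness theorems the spacetime is static and the
surface is {\em equipotential}: the lapse is constant on each component of each of
its time slices. The latter hypothesis is not a consequence of the local geometry
of light, as the examples in \cite{gw} show. Yoshino \cite{yos} considered the
problem of removing it for asymptotically flat vacuum spacetimes, and proved
uniqueness at the level of linear static perturbations of the Schwarzschild metric.
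To the best of our knowledge, the nonlinear problem has remained open, even for a
connected boundary in a static $4$-spacetime. Our aim is to solve it, in the
following form (Theorem~\ref{light}).

\begin{quote}
{\em An asymptotically flat, standard stationary, vacuum spacetime of dimension
$n+1\geq4$, whose inner boundary consists of finitely many stationary photon
surfaces with compact sections, is the region $\varrho^{n-2}\geq nm$ of a
Schwarzschild spacetime of mass $m>0$.}
\end{quote}

\noindent Nothing is assumed about what lies behind the boundary.

In Section~\ref{s2} we characterize the hypersurfaces which confine light, or
particles with a given ratio between mass and energy (Proposition~\ref{char}). We
show that a vacuum exterior bounded by them is static (Proposition~\ref{static})
and that its boundary has positive mean curvature (Proposition~\ref{sign}).

Section~\ref{s3} contains the main argument. As in the proof of static black hole
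uniqueness by Bunting and Masood-ul-Alam \cite{bm,gis}, the positive mass theorem
is applied to a union of two conformal copies of the exterior. We join them by
cylinders of a suitable length. The scalar curvature of the resulting manifold
need not have a sign, but the energy of its conformal Laplacian is a sum of
non-negative terms. One of them controls the variation of the lapse along the
boundary. This yields a rigidity criterion for umbilic boundaries
(Theorem~\ref{criterion}).

In Section~\ref{s4} the criterion is applied to light (Theorem~\ref{light}) and to
massive particles (Theorem~\ref{massive}). Then, by an independent argument in
spacetime dimension four, we treat the photon surfaces which are not invariant
under the stationary flow (Theorem~\ref{transverse} and Corollary~\ref{all}). The
last section collects the conclusions and the cases left open.

\section{Stationary spacetimes and confining boundaries}\label{s2}

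\subsection{Background}
All the data are smooth unless otherwise stated. Let $(M,g)$ be a connected
Riemannian $n$-manifold, $n\geq3$, with a one-form $\omega$ and a positive function
$N$, the {\em lapse}. On $L=M\times\R$ consider the metric
\begin{equation}\label{metric}
g_L=g-N^2(\de t-\omega)^2
\end{equation}
and the Killing field $Y=\partial_t$. Every standard stationary metric has this
form, and its Fermat metric is the Randers metric $\sqrt{g/N^2}+\omega$ (see
\cite[Sect.~3]{cgs}, where $\beta=N^2$). The Schwarzschild spacetime of mass $m$
corresponds to
\begin{equation}\label{schw}
N^2=1-\frac{2m}{\varrho^{n-2}},\qquad g=N^{-2}\de\varrho^2+\varrho^2g_{S^{n-1}},
\qquad\omega=0.
\end{equation}

For a hypersurface $\Sigma\subset M$ with unit normal $\nu$, let
$\II=g(\nabla\nu,\cdot)$ be its second fundamental form, and put
\[
k=\frac{\operatorname{tr}\II}{n-1},\qquad j=\frac{\nu(N)}{N}.
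\]
The induced metric, and its gradient, Laplacian and scalar curvature, are denoted
by $g_\Sigma$, $D$, $\Delta_\Sigma$ and $R_\Sigma$. On a boundary, $\nu$ will
always point {\em into} $M$.

\subsection{Photon surfaces and massive particle surfaces}
We normalize future-pointing causal vectors $V$ to have unit energy:
\begin{equation}\label{shell}
g_L(V,Y)=-1,\qquad g_L(V,V)=-\mu .
\end{equation}
These conditions are preserved along geodesics. The value $\mu=0$ describes light.
The values $0<\mu<1$ describe particles whose energy exceeds their rest mass, that
is, {\em unbound} ones.

\begin{defn}\label{mudef}
Let $0\leq\mu<1$. A hypersurface $\Sigma\subset M$ on which $N>0$ and $\mu N^2<1$
is a {\em $\mu$-surface} if the second fundamental form $\mathcal K$ of
$\Sigma\times\R$ satisfies $\mathcal K(V,V)=0$ for all its tangent vectors $V$
which fulfill \eqref{shell}.
\end{defn}

Equivalently, the geodesics with these initial velocities remain in
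$\Sigma\times\R$. For $\mu=0$, this says that $\Sigma\times\R$ is infinitesimally
light-convex from both sides, i.e., a photon surface. For $\mu>0$, it is a massive
particle surface in the sense of \cite{kbg1}. The next statement is the equality
case of the convexity criterion in \cite{cgs} when $\mu=0$.

\begin{prop}\label{char}
A hypersurface on which $N>0$ and $\mu N^2<1$ is a $\mu$-surface if and only if
\begin{equation}\label{bc}
\II=k\,g_\Sigma,\qquad j=(1-\mu N^2)\,k,\qquad \de\omega(\nu,\cdot)=0 .
\end{equation}
\end{prop}
\begin{proof}
Conditions \eqref{shell} mean that $(\de t-\omega)(V)=N^{-2}$ and that the
projection $X\in T\Sigma$ of $V$ has $|X|^2=N^{-2}-\mu>0$. The unit normal of
$\Sigma\times\R$ is the lift of $\nu$ to the kernel of $\de t-\omega$. Taking half
of the Lie derivative of \eqref{metric} along it,
\[
\mathcal K(V,V)=\II(X,X)+\de\omega(\nu,X)-j/N^2 .
\]
This vanishes on the sphere $|X|^2=N^{-2}-\mu$ if and only if its even and odd
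parts in $X$ do, which is \eqref{bc}.
\end{proof}

\subsection{Asymptotically flat vacuum exteriors}
We write $f=O_l(|x|^{-q})$ if $\partial^if=O(|x|^{-q-i})$ for $0\leq i\leq l$. An
end of $M$ is {\em asymptotically flat} if it is diffeomorphic to the complement of
a ball in $\R^n$ and, in these coordinates,
\begin{equation}\label{af}
g_{ij}-\delta_{ij},\quad N-1,\quad\omega_i\ =\ O_2(|x|^{-q}),\qquad q>\frac{n-2}{2}.
\end{equation}
For a Riemannian manifold alone, only the condition on $g$ is meant.

\begin{defn}\label{exterior}
A {\em vacuum exterior} consists of data $(M,g,N,\omega)$, smooth up to the
boundary, such that:
\begin{enumerate}
\item $M$ is the union of a compact set and one asymptotically flat end, and
$\partial M$ is compact and non-empty;
\item in the interior, $N>0$ and $\Ric(g_L)=0$;
\item on each component of $\partial M$, either $N>0$ or $N\equiv0$.
\end{enumerate}
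The components with $N\equiv0$ are called {\em horizons}. The exterior is
{\em static} if $\de\omega=0$.
\end{defn}

Thus our horizons are non-rotating. In the static case, the vacuum equations are
those of the metric $g-N^2\de t^2$, namely
\begin{equation}\label{sve}
N\Ric(g)=\nabla^2N,\qquad\Delta N=0 .
\end{equation}
In particular, $g$ is scalar-flat. On a horizon, $\nu(N)>0$ by the Hopf lemma and
$\nabla^2N=0$, so that $\II=0$.

The classical staticity argument of Lichnerowicz applies to our boundary
condition.

\begin{prop}\label{static}
A vacuum exterior bounded by horizons and $\mu$-surfaces is static.
\end{prop}
\begin{proof}
The components of $\Ric(g_L)=0$ with one entry $Y$ and the other orthogonal to $Y$
read $\dive(N^3\de\omega)=0$. Pair this equation with $\omega$ and integrate over
the region inside the sphere $|x|=R$. Then $\int N^3|\de\omega|^2$ is a constant
multiple of the boundary integral of $N^3\de\omega(\nu,\omega^\sharp)$. This
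integrand vanishes on the horizons and, by \eqref{bc}, on the $\mu$-surfaces. The
contribution of the sphere is $O(R^{n-2-2q})$, which tends to $0$.
\end{proof}

From now on we put $a=4(n-1)/(n-2)$ and, on a hypersurface where $N>0$,
\begin{equation}\label{AB}
A=\frac{n-2}{2}\,k,\qquad B=A+j .
\end{equation}

\begin{lem}\label{gc}
Assume \eqref{sve}, and let $\Sigma$ be a connected hypersurface with $N>0$ and
$\II=k\,g_\Sigma$. Then
\begin{equation}\label{gauss}
R_\Sigma=\frac{2\Delta_\Sigma N}{N}+a\,AB .
\end{equation}
If $\Sigma$ is a $\mu$-surface, there is a constant $k_0$ such that
\begin{equation}\label{codazzi}
k=k_0\,(n-1-\mu N^2)^{-3/2}.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{sve},
$\Ric(\nu,\nu)=\nabla^2N(\nu,\nu)/N=-\Delta_\Sigma N/N-(n-1)kj$. The Gauss
equation $R_\Sigma=-2\Ric(\nu,\nu)+(n-1)(n-2)k^2$ now gives \eqref{gauss}.

On $T\Sigma$, the Codazzi equation gives $\Ric(\nu,\cdot)=-(n-2)\de k$, while
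\eqref{sve} gives $\Ric(\nu,\cdot)=\de j+(j-k)\de\log N$. Put $z=\mu N^2$. If
$j=(1-z)k$, these imply $(n-1-z)\de k=\frac32k\,\de z$, which integrates to
\eqref{codazzi}.
\end{proof}

The sign of $k$ is determined by a focusing argument; compare \cite{gm,cg1} for
light. The convexity of the remaining components keeps the relevant geodesic away
from them.

\begin{prop}\label{sign}
Fix $\mu\in[0,1)$. In a vacuum exterior bounded by horizons and $\mu$-surfaces,
$k>0$ and $j>0$ on each of the latter.
\end{prop}
\begin{proof}
The exterior is static, and $\mu N^2<1$ on $M$ by the maximum principle. Put
$p=(N^{-2}-\mu)^{1/2}$. The metric $p^2g$ is complete on the complement of the
horizons, since $N$ is bounded by a multiple of the distance to them. By
\eqref{bc}, $k+\nu(\log p)=0$ on the $\mu$-surfaces, so they are totally geodesic
for $p^2g$.

Let $S$ be a local solution of $|\nabla S|=p$. In the Ricci-flat metric
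$g-N^2\de t^2$, the gradient of $\sigma=S-t$ is causal, with constant square
$-\mu$. It lies in the kernel of the Hessian of $\sigma$, so this Hessian has
non-negative square norm. By Bochner's formula, the expansion
\[
\Theta(S):=\Box\sigma=N^{-1}\dive(N\nabla S)
=p\,\big((n-1)k+\nu(\log Np)\big)
\]
is non-increasing along $\nabla S$. Here $k$ and $\nu=\nabla S/p$ refer to the level
sets of $S$. If the level set is a $\mu$-surface, $\Theta=pk(n-1-\mu N^2)$. If it is
a large coordinate sphere $S_R$ and $\nu$ points to infinity, then $\Theta>0$ by
\eqref{af}.

By \eqref{codazzi}, $k$ has constant sign on each boundary $\mu$-surface $\Sigma$.
Assume $k\leq0$, and take a $p^2g$-shortest curve $\gamma$ in $M$ from $\Sigma$ to
$S_R$. The double of $p^2g$ along the totally geodesic boundary is a $C^2$ metric,
and folding it onto $M$ does not increase lengths. So $\gamma$ is a geodesic of the
double. It leaves $\Sigma$ orthogonally and cannot become tangent to the boundary;
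hence it does not meet $\partial M$ again.

Let $S_1$ be the $p^2g$-distance to $\Sigma$, and $-S_2$ the distance to $S_R$.
Both are smooth near the interior points of $\gamma$, where $S_1-S_2$ attains its
minimum. At such a point $\Theta(S_1)\geq\Theta(S_2)$. But monotonicity gives
$\Theta(S_1)\leq0<\Theta(S_2)$, a contradiction. Thus $k>0$, and $j>0$ by
\eqref{bc}.
\end{proof}

\section{Conformal doubling across cylindrical necks}\label{s3}

\subsection{Mass and conformal energy}
The ADM mass of an asymptotically flat end with integrable scalar curvature is
defined by
\[
2(n-1)|S^{n-1}|\,m=\lim_{R\to\infty}\int_{S_R}
(\partial_ig_{il}-\partial_lg_{ii})\,\nu^l .
\]
We will use two known facts.
\begin{itemize}
\item[(M1)] {\em Positive mass theorem.} Consider a complete scalar-flat manifold
without boundary, which is the union of a compact set and finitely many
asymptotically flat ends. Then each end has $m\geq0$. See \cite{sy1,sch} for
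$n\leq7$, and \cite{sy2} for all $n$.
\item[(M2)] Up to a non-zero dimensional factor, $m$ is the limit of the integrals
$\int_{S_R}(\Ric-\frac12R_g\,g)(x^i\partial_i,\nu)$, where $R_g$ is the scalar
curvature \cite{mt}.
\end{itemize}

Let $(W,\hat g)$ be a connected manifold without boundary, which is the union of a
compact set and two asymptotically flat ends $\infty_\pm$. Assume that $\hat g$ is
$C^{1,1}$, and that it is smooth and scalar-flat outside a compact set. Let
$\mathcal H$ be the completion of $C_c^\infty(W)$ for the norm $\|\nabla w\|_{L^2}$.
By the Sobolev inequality, $\mathcal H\subset L^{2n/(n-2)}$. Choose smooth functions
$\chi_\pm$ equal to $1$ near $\infty_\pm$ and to $0$ near $\infty_\mp$, and define
\[
Q(w)=\int_W\big(a|\nabla w|^2+R_{\hat g}w^2\big)\de V_{\hat g},\qquad
e(\hat g)=\inf_{w\in\chi_++\mathcal H}Q(w).
\]
The next lemma packages the conformal and Ricci deformations of Schoen and Yau
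\cite{sy1}.

\begin{lem}\label{pmt}
Assume that $\infty_+$ has zero mass and that $Q(w)>0$ for every non-zero
$w\in\mathcal H$. Then $e(\hat g)$ is attained by a unique function $w_+$, and
$e(\hat g)\leq0$. If $e(\hat g)=0$, then $\Ric(\hat g)=0$ on any open set where
$\hat g$ is smooth and scalar-flat and $w_+\equiv1$.
\end{lem}
\begin{proof}
As $R_{\hat g}$ is bounded and compactly supported, $Q$ is a compact perturbation
of $a\|\nabla w\|^2_{L^2}$. Being positive definite, it is coercive. So it has
unique minimizers $w_\pm$ on $\chi_\pm+\mathcal H$. They are non-negative, because
$|w_\pm|$ are minimizers too.

Suppose first that $\hat g$ is smooth. Then $-a\Delta w_\pm+R_{\hat g}w_\pm=0$, and
$w_\pm>0$ by the strong maximum principle. In the ends, $w_\pm-\chi_\pm$ are
decaying harmonic functions, so they are $O_2(|x|^{-q'})$ for each $q'<n-2$.
Testing the equation with $w_+-\chi_+$ and integrating by parts,
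\[
e(\hat g)=a\lim_{R\to\infty}\int_{S_R}\nu(w_+),
\]
where the spheres lie in $\infty_+$. For $\epsilon>0$, the metric
$(w_++\epsilon w_-)^{4/(n-2)}\hat g$ satisfies the hypotheses of (M1). From the
definition, its mass at $\infty_+$ satisfies
$2(n-1)|S^{n-1}|\,m=-e(\hat g)+O(\epsilon)$. Hence $e(\hat g)\leq0$.

In the general case, mollify $\hat g$ in a compact set. The mollified metrics
converge uniformly, and their scalar curvatures converge in every $L^p$,
$p<\infty$. So their forms converge to $Q$ in norm on $\R\chi_++\mathcal H$. They
are eventually coercive on $\mathcal H$, and their infima converge to $e(\hat g)$.

For the last assertion, let $\eta$ be a symmetric $2$-tensor with compact support
in the given open set. For small $|s|$, the first part applies to $\hat g+s\eta$, so
$e(\hat g+s\eta)\leq0=e(\hat g)$. The minimum of a smooth family of coercive forms
is differentiable, and its derivative is computed with the minimizer fixed. Since
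$w_+=1$ and $R_{\hat g}=0$ near the support of $\eta$, we obtain
$0=-\int\langle\Ric(\hat g),\eta\rangle\,\de V_{\hat g}$.
\end{proof}

\subsection{A one-dimensional inequality}
Given numbers $0<A<B$ and $0<N<1$, put
\begin{equation}\label{ell}
c=\sqrt{AB},\qquad\ell=\frac1c\artanh\sqrt{\frac AB},\qquad
\lambda_\pm=\frac{A\pm BN}{1\pm N}.
\end{equation}
Notice that, for given $A$ and $B$, the length $\ell$ does not depend on $N$.

\begin{lem}\label{oned}
Let $T>0$ satisfy $(T-\ell)(A-BN^2)\geq0$. Then
\[
I(u):=\int_{-T}^T(u'^2+c^2u^2)\,\de\tau-\lambda_+u(T)^2-\lambda_-u(-T)^2\geq0
\]
for all $u\in H^1(-T,T)$. If $I(u)=0$ and $u(T)=0$, then $u\equiv0$.
\end{lem}
\begin{proof}
Write $u(\pm T)=\sigma\pm\delta$ and $\vartheta=\tanh cT/\tanh c\ell$. For these
boundary values, the integral is minimized only by
\[
u=\sigma\,\frac{\cosh c\tau}{\cosh cT}+\delta\,\frac{\sinh c\tau}{\sinh cT},
\]
and the minimum is
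$2c(\sigma^2\tanh cT+\delta^2\coth cT)=2A\vartheta\sigma^2+2B\delta^2/\vartheta$.
Put $\kappa=2(B-A)/(1-N^2)>0$. Then
\[
\lambda_++\lambda_-=2A-\kappa N^2=2B-\kappa,\qquad\lambda_+-\lambda_-=\kappa N,
\]
so that the minimum of $I$ is
\begin{equation}\label{form}
\kappa(N\sigma-\delta)^2+2A(\vartheta-1)\sigma^2+2B(\vartheta^{-1}-1)\delta^2 .
\end{equation}
The coefficient of $\sigma^2$ is positive if $\vartheta\geq1$, and that of
$\delta^2$ is positive if $\vartheta\leq1$. The determinant of \eqref{form} is
\[
\frac{4(\vartheta-1)(A-BN^2)(B-A\vartheta)}{\vartheta\,(1-N^2)} .
\]
It is non-negative, because $\vartheta-1$ has the sign of $T-\ell$ and
$A\vartheta=c\tanh cT<B$. So \eqref{form} is positive semidefinite.

In the variables $u(\pm T)$, its mixed coefficient is $c(\tanh cT-\coth cT)\neq0$.
Therefore the coefficient of $u(-T)^2$ is positive, and the last assertion follows.
\end{proof}

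\subsection{Rigidity of umbilic boundaries}
On a hypersurface with $k,j>0$, formulas \eqref{AB} and \eqref{ell} define
functions $A$, $B$, $c$ and $\ell$.

\begin{teo}\label{criterion}
Consider a static vacuum exterior. Assume that each component $\Sigma$ of
$\partial M$ which is not a horizon satisfies $\II=k\,g_\Sigma$, $k>0$, $j>0$, and
admits a constant $T=T_\Sigma>0$ such that
\begin{equation}\label{condition}
(T-\ell)(A-BN^2)\geq0\qquad\text{on }\Sigma .
\end{equation}
Then $(M,g,N)$ is the exterior of a sphere of symmetry (possibly the horizon) in a
Schwarzschild solution of positive mass.
\end{teo}
\begin{proof}
We have $\nu(N)>0$ on all of $\partial M$. So $N$ is not constant and has no
maximum on $\partial M$. By the maximum principle, $0\leq N<1$.

\smallskip
{\em Step 1: two conformal copies.} Let $M_\pm$ be copies of $M$ with the metrics
\[
g_\pm=\Omega_\pm^{4/(n-2)}g,\qquad\Omega_\pm=\tfrac12(1\pm N).
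\]
Both are scalar-flat by \eqref{sve}, and $g_+$ is asymptotically flat. We claim
that its mass is zero. By \eqref{sve}, the metric $g'=N^{2/(n-2)}g$ has
\[
\Ric(g')=\frac{n-1}{n-2}\,\frac{\de N\otimes\de N}{N^2}=O(|x|^{-2q-2}).
\]
As $2q+2>n$, its mass vanishes by (M2). Moreover,
$\Omega_+^2/N=1+(1-N)^2/(4N)$, so $g_+-g'=O_2(|x|^{-2q})$. This difference does not
contribute to the mass.

\smallskip
{\em Step 2: the necks.} Identify each horizon of $M_+$ with its copy in $M_-$. For
each remaining component $\Sigma$, take the cylinder $C=\Sigma\times[-T,T]$ and
attach its boundary $\tau=\pm T$ to $\Sigma\subset M_\pm$. Call the resulting
manifold $W$. Choose a smooth positive function $\Omega$ on $C$ with
\begin{equation}\label{match}
\Omega=\Omega_\pm,\qquad\pm\partial_\tau\Omega=\lambda_\pm\Omega\qquad
\text{at }\tau=\pm T .
\end{equation}
Let $G$ be equal to $g_\pm$ on $M_\pm$ and to
$\Omega^{4/(n-2)}(\de\tau^2+g_\Sigma)$ on each $C$.

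The induced metrics agree at the interfaces. The interfaces are umbilic from both
sides, and the principal curvature of $\Sigma$ in $(M_\pm,g_\pm)$ is
\[
\Omega_\pm^{-\frac2{n-2}}\Big(k+\frac{2}{n-2}\,\frac{\nu(\Omega_\pm)}{\Omega_\pm}\Big)
=\frac{2\,\Omega_\pm^{-\frac2{n-2}}}{n-2}\Big(A\pm\frac{jN}{1\pm N}\Big)
=\frac{2\,\Omega_\pm^{-\frac2{n-2}}}{n-2}\,\lambda_\pm .
\]
By \eqref{match}, this is also the value computed in $C$ for the corresponding
normal direction $\pm\partial_\tau$. At a horizon, where $k=0$ and $N=0$, the first
expression takes opposite values on $M_+$ and $M_-$, and the two normals are
opposite. So the second fundamental forms match at all the interfaces, and $G$ is
$C^{1,1}$ in Gaussian coordinates around them.

To obtain a complete metric, choose a smooth $\psi>0$ on $W$ which is equal to
$\Omega_-$ far out in the end of $M_-$, and to $1$ outside that end. Put
$\hat g=\psi^{-4/(n-2)}G$. Then $\hat g=g_+$ on $M_+$ and $\hat g=g$ near the
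infinity of $M_-$. So $(W,\hat g)$ is a manifold of the type considered in
Lemma~\ref{pmt}, with zero mass at $\infty_+$.

\smallskip
{\em Step 3: the energy.} Let $w\in\R\chi_++C_c^\infty(W)$. Put $f=w/\psi$ and, on
each neck, $u=\Omega f$. By conformal invariance,
$Q(w)=\int_W(a|\nabla f|^2+R_Gf^2)\de V_G$. On a neck we have
$R_G\,\de V_G=\Omega(-a\Delta\Omega+R_\Sigma\Omega)\,\de\tau\,\de V_\Sigma$, where
$\Delta$ is the product Laplacian. Integrating by parts and using \eqref{match},
its contribution to $Q(w)$ is
\[
\int_C\big(a\,u_\tau^2+a|Du|^2+R_\Sigma u^2\big)
-a\int_\Sigma\big(\lambda_+u(\cdot,T)^2+\lambda_-u(\cdot,-T)^2\big).
\]
Here and below, integrals over $C$ and $\Sigma$ use the product metric. Substitute
\eqref{gauss}, and use on each slice the identity
\[
\int_\Sigma\Big(|Du|^2+\frac{\Delta_\Sigma N}{N}u^2\Big)
=\int_\Sigma N^2\,|D(u/N)|^2 .
\]
Let $I_x$ be the form of Lemma~\ref{oned} for the values of $A,B,N$ at
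$x\in\Sigma$. We obtain, with equality for such $w$,
\begin{equation}\label{squares}
\begin{split}
Q(w)\geq{}&a\int_{M_+\cup M_-}|\nabla f|^2\de V_G
+a\sum_\Sigma\int_\Sigma I_x\big(u(x,\cdot)\big)\\
&+\sum_C\int_C\Big((a-2)|Du|^2+2N^2|D(u/N)|^2\Big).
\end{split}
\end{equation}
All the terms are non-negative, by \eqref{condition} and because $a>2$. By
approximation and Fatou's lemma, \eqref{squares} holds for all
$w\in\R\chi_++\mathcal H$.

\smallskip
{\em Step 4: the lapse is locally constant on the boundary.} Assume that
$w\in\mathcal H$ and $Q(w)=0$. Then $f$ is constant on $M_+$ and on $M_-$. The first
constant is zero, since $w\in L^{2n/(n-2)}$. By the last part of Lemma~\ref{oned},
$u$ vanishes on every neck. So $f$ vanishes on $\partial M_-$, and $w=0$.

Thus Lemma~\ref{pmt} applies and gives $Q(w_+)=e(\hat g)\leq0$. All the terms in
\eqref{squares} must then vanish for $w=w_+$, and $e(\hat g)=0$. In particular,
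$w_+\equiv1$ on $M_+$, and $Du=0$ on each neck. Since $u(\cdot,T)=(1+N)/2$, the
lapse is constant on each component of $\partial M$. The last part of
Lemma~\ref{pmt} gives also $\Ric(g_+)=0$.

\smallskip
{\em Step 5: identification of the metric.} Put $v=(1-N)/(1+N)>0$, so that
$g=(1+v)^{4/(n-2)}g_+$. In this step, derivatives and norms refer to $g_+$.
Equations \eqref{sve} become $\Delta v=0$ and
\[
(1-v^2)\Ric(g_+)=-2v\nabla^2v+\frac{2}{n-2}\big(n\,\de v\otimes\de v-|\de v|^2g_+\big).
\]
As $\Ric(g_+)=0$, the function $\varphi=v^{-2/(n-2)}$ satisfies
$\nabla^2\varphi=\lambda g_+$, with $\lambda=|\nabla\varphi|^2/(2\varphi)$. It follows
that $\de|\nabla\varphi|^2=2\lambda\,\de\varphi$, so $\lambda$ is constant. It is
positive, because $N$ is not constant. Hence $r=(2\varphi/\lambda)^{1/2}$ is a
proper function with $|\nabla r|=1$ and $\nabla^2r^2=2g_+$.

The field $\nabla r$ is normal to $\partial M$ and points into $M$. Its flow
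identifies $M$ with $\partial M\times[0,\infty)$. So $\partial M$ is connected and
$g_+=\de r^2+r^2\gamma$ for a metric $\gamma$ on $\partial M$. By \eqref{af}, the
curvature of $g_+$ is $o(r^{-2})$, so $\gamma$ has constant curvature $1$. The end
is simply connected at infinity, so $(\partial M,\gamma)$ is the unit sphere.
Finally, $v=m/(2r^{n-2})$ for a constant $m>0$. This is \eqref{schw} in isotropic
coordinates.
\end{proof}

\begin{remark}
The idea of inserting a neck before doubling is due to Cederbaum and Galloway
\cite{cg1}. They attach a piece of a Schwarzschild solution and extend the lapse
harmonically to it, so that the doubled metric is scalar-flat. This uses the
constancy of $N$ on $\Sigma$. In general, $R_\Sigma$ contains the term
$2\Delta_\Sigma N/N$, which has no sign. What remains of \eqref{gauss} is that the
operator $-2\Delta_\Sigma+R_\Sigma-aAB$ has lowest eigenvalue zero, and Step~3 uses
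only this. A spectral condition of the same kind underlies the collars of
Mantoulidis and Schoen \cite{ms}.
\end{remark}

\section{Applications to the uniqueness of Schwarzschild spacetime}\label{s4}

\subsection{Lightlike geodesics}
We can now prove the main result.

\begin{teo}\label{light}
Let $(M,g,N,\omega)$ be a vacuum exterior of dimension $n\geq3$. Assume that each
component $\Sigma$ of $\partial M$ either is a horizon or generates a photon surface
$\Sigma\times\R$, and that the second case occurs. Then $\partial M$ is connected,
$\omega$ is exact, and the spacetime is isometric to the region
$\varrho^{n-2}\geq nm$ of the Schwarzschild spacetime of some mass $m>0$.
\end{teo}
\begin{proof}
By Propositions~\ref{char}, \ref{static} and \ref{sign}, the exterior is static and,
on each component which is not a horizon, $\II=k\,g_\Sigma$ and $j=k>0$. By
\eqref{codazzi}, $k$ is constant there. So $A=(n-2)k/2$, $B=nk/2$ and $\ell$ are
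constant, and \eqref{condition} holds with $T=\ell$.

By Theorem~\ref{criterion}, $(M,g,N)$ is the exterior of a sphere in \eqref{schw}.
On such a sphere,
\begin{equation}\label{ratio}
\frac jk=\frac{(n-2)(1-N^2)}{2N^2},
\end{equation}
and $j=k$ gives $N^2=(n-2)/n$, that is, $\varrho^{n-2}=nm$. As $M$ is simply
connected, the closed form $\omega$ is exact, and a change of the time coordinate
removes it.
\end{proof}

\begin{cor}
No vacuum exterior describes the equilibrium of two or more objects, each of which
is a non-rotating black hole or is enclosed by its own stationary photon surface.
\end{cor}
\begin{proof}
Apply Theorem~\ref{light}. If there are only horizons, apply
Theorem~\ref{criterion}; this case is classical \cite{bm,gis}.
\end{proof}

\subsection{Timelike geodesics}
For $0\leq\mu<1$, the polynomial
\[
P_\mu(N)=2\mu N^4-nN^2+n-2
\]
is convex in $N^2$, positive at $0$ and negative at $1$. Let $N_\mu$ be its unique
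zero in $(0,1)$.

\begin{teo}\label{massive}
Let $0<\mu<1$. Consider a vacuum exterior bounded by horizons and $\mu$-surfaces,
with at least one of the latter. Then $\partial M$ is connected, and the spacetime
is isometric to the region $N\geq N_\mu$ of a Schwarzschild spacetime of positive
mass.
\end{teo}

For $n=3$, these spheres fill the range $3m<\varrho<4m$ of the unbound circular
orbits.

\begin{proof}
As before, only \eqref{condition} needs to be checked. Fix a boundary
$\mu$-surface $\Sigma$ and put $z=\mu N^2$. By \eqref{bc}, $B=(n-2z)k/2$, so
$A-BN^2=kP_\mu(N)/2$ has the sign of $N_\mu-N$. By \eqref{codazzi},
\[
\ell=C_\Sigma\,(n-1-z)^{3/2}\,s\artanh s,\qquad
s=\sqrt{\frac AB}=\sqrt{\frac{n-2}{n-2z}},
\]
for a constant $C_\Sigma>0$. We claim that this function of $z\in[0,1)$ is
increasing. Writing $s=\tanh y$,
\[
(n-2z)\,\frac{\de\log\ell}{\de z}=1+\frac{\sinh2y}{2y}-\frac{3}{1+s^2}.
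\]
The right-hand side increases with $s$, and $s^2\geq(n-2)/n\geq1/3$. At $s^2=1/3$
we have $\sinh2y=\sqrt3$ and $2y=\log(2+\sqrt3)<4/3$. So the right-hand side
exceeds $1+\frac{3\sqrt3}{4}-\frac94>0$, which proves the claim.

Let $T$ be the value of this function at $z=\mu N_\mu^2$. Then $T-\ell$ has the sign
of $N_\mu-N$, and \eqref{condition} holds. Theorem~\ref{criterion} applies, and
$\omega$ is exact as before. Finally, \eqref{ratio} and $j=(1-\mu N^2)k$ give
$P_\mu(N)=0$ on the boundary.
\end{proof}

\subsection{Photon surfaces which are not stationary}
The Schwarzschild spacetime contains photon surfaces which are not invariant under
$Y$ \cite{cve,cg2}. We show that, for $n=3$, their existence characterizes it. Here
$M$ need not be complete.

The following facts about stationary vacuum $4$-spacetimes with an asymptotically
flat end will be used.
\begin{itemize}
\item[(F1)] The metric is real analytic in suitable charts \cite{mzh}. So local
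Killing fields can be continued along paths, and they extend to simply connected
regions \cite{nom}.
\item[(F2)] In suitable asymptotic coordinates with $Y=\partial_t$, the metric
differs from a Schwarzschild one by $O_3(|x|^{-2})$ \cite{bs,kom}. Its mass $m$ is
called the mass of the end.
\item[(F3)] A Killing field $X$ on the end satisfies $X=\Lambda x+o(|x|)$ and
$\partial X=\Lambda+o(1)$ along $t=0$, for a constant infinitesimal Lorentz
transformation $\Lambda$. If $\Lambda=0$, then $X$ tends to a constant vector; if
this vector is zero, then $X\equiv0$ \cite[Sect.~2]{bc}.
\end{itemize}

\begin{teo}\label{transverse}
Let $L=M\times\R$ be a connected vacuum $4$-spacetime of the form \eqref{metric},
with an asymptotically flat end of mass $m\neq0$. If $L$ contains a photon surface
$P$, however small, which is transverse to $Y$ at some point, then $L$ is locally
isometric to the Schwarzschild spacetime near infinity.
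\end{teo}
\begin{proof}
By (F2), the Kretschmann scalar is $48m^2|x|^{-6}+O_1(|x|^{-7})$. By (F1), it is
non-zero on a dense open set, which is invariant under $Y$. After shrinking $P$, we
may assume that it is connected, that this scalar does not vanish on it, and that
its translates $P_\tau$ by the flow of $Y$ foliate an open set.

\smallskip
{\em Step 1: an overdetermined equation on $P$.} By the Codazzi equation, the
principal curvature $k$ of the umbilic hypersurface $P$ is constant. It is the same
for all the $P_\tau$. Using the orthogonal trajectories of the foliation, write
\[
g_L=\alpha^2\de\tau^2+h_\tau,\qquad\alpha>0,\qquad
\partial_\tau h_\tau=2k\alpha\,h_\tau .
\]
So $h_\tau=u^{-2}h_0$, where $\partial_\tau u=-k\alpha u$ and $u=1$ at $\tau=0$.
Denote trace-free parts by $\circ$, and let $E_\tau=\Ric(h_\tau)^\circ$. Let
$\mathbf n$ be the unit normal. The Gauss equation gives
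$E_\tau=-g_L(R(\cdot,\mathbf n)\mathbf n,\cdot)$. Since the shape operator
$k\,\mathrm{Id}$ does not depend on $\tau$, the Riccati equation gives
\begin{equation}\label{lapse}
(\nabla^2\alpha)^\circ=\alpha E_\tau\qquad\text{on }(P_\tau,h_\tau).
\end{equation}
The conformal variation of the Ricci tensor is then
$\partial_\tau E_\tau=-k(\nabla^2\alpha)^\circ=-k\alpha E_\tau$. Hence $E_\tau=uE$,
where $E=E_0$. By Gauss and Codazzi, the curvature of $g_L$ along $P$ is a linear
function of $E$. In particular, $E$ vanishes nowhere.

From now on, derivatives refer to $h_0$. Put
$y_\tau=\int_0^\tau\alpha u\,\de\tau'$, so that $u=1-ky_\tau$. Each $y=y_\tau$
satisfies
\begin{equation}\label{over}
(\nabla^2y)^\circ=y(1-ky)E .
\end{equation}
If $k\neq0$, this follows from the conformal change formula
$E_\tau=E+(\nabla^2u)^\circ/u$. If $k=0$, it follows by integrating \eqref{lapse}.

For a one-form $b$ and a symmetric tensor $F$, write
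\[
(b\wedge F)_{ijl}=b_iF_{jl}-b_jF_{il},\qquad
(\de F)_{ijl}=\nabla_iF_{jl}-\nabla_jF_{il}.
\]
Let $\equiv$ denote equality modulo tensors $\xi\wedge h_0$. In dimension three, the
Ricci identity gives $\de(\nabla^2y)\equiv-\de y\wedge E$. Applying $\de$ to
\eqref{over} and dividing by $1-ky>0$, we get $2\,\de y\wedge E+y\,\de E\equiv0$.
Consequently,
\begin{equation}\label{b}
b\wedge E\equiv0\qquad\text{for }\ b=\de\log(y_\tau/y_{\tau'}),\quad\tau,\tau'>0 .
\end{equation}

\smallskip
{\em Step 2: some $b$ in \eqref{b} is non-zero.} Otherwise
$y_\tau=\zeta(\tau)\,y_*$ for $\tau>0$, where $y_*>0$ is a function on $P$ and
$\zeta'>0$. Comparing \eqref{over} for two values of $\zeta$ gives $k=0$. So
$g_L=y_*^2\,\de\zeta^2+h_0$, and $X=\partial_\zeta$ is a spacelike Killing field.

The flow of $Y$ preserves the foliation and its normal lines. So $Y(\zeta)$ is a
positive function $\theta(\zeta)$, and
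\[
g_L(X,Y)=\theta\,g_L(X,X),\qquad[Y,X]=-\theta'X .
\]
As $[Y,X]$ is Killing, $\theta'$ is constant. Continue $X$ along a path to the end,
and apply (F3).

If $\Lambda=0$, the limit of $X$ has no spatial part, because $X$ annihilates the
Kretschmann scalar. Then $X$ is a constant multiple of $Y$, which is impossible for
a field that is spacelike somewhere.

If $\Lambda\neq0$, then $X$ is unbounded while $\partial_tX=-\theta'X$ is bounded.
So $\theta'=0$, and $\Lambda$ is a spatial rotation. Now $\theta$ is a positive
constant, and $g_L(X,Y)=\theta\,g_L(X,X)$ holds on the end by analyticity. Its left
side is $O(|x|)$, while its right side grows quadratically in some directions. This
is again a contradiction.

\smallskip
{\em Step 3: the curvature is of type D.} On an open subset of $P$ we have
$b\wedge E=\xi\wedge h_0$ with $b\neq0$. Evaluating the first two entries on
$\ker b$ shows that $\xi=\epsilon b$ for a function $\epsilon$. Then
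$b\wedge(E-\epsilon h_0)=0$, so $E$ is a multiple of $(b\otimes b)^\circ$. The form
$b$ is not null, since otherwise the Kretschmann scalar would vanish.

Thus $E$ is diagonalizable with a double real eigenvalue, and the same holds for the
self-dual Weyl operator $\mathcal W$. After translation by $Y$, this is so on an open
subset of $L$. There, $\mathrm{Id},\mathcal W,\mathcal W^2$ are linearly dependent
and $\operatorname{tr}\mathcal W^2$, $\operatorname{tr}\mathcal W^3$ are real. By
analyticity, these conditions hold on all of $L$.

By (F2), near infinity the metric is therefore of Petrov type D, with real non-zero
Weyl scalar $\Psi_2$. Let $\mathcal D_1$ be the plane spanned by the two principal
null directions, and $\mathcal D_2=\mathcal D_1^\perp$. Again by (F2), $\mathcal D_2$
is asymptotically tangent to the coordinate spheres, and $\varrho=|m/\Psi_2|^{1/3}$
satisfies $\de\varrho=\de|x|+o(1)$.

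\smallskip
{\em Step 4: spherical symmetry.} Take a principal null tetrad. In Newman--Penrose
notation (used only in this paragraph), the Bianchi identities of a type D vacuum
\cite[Ch.~7]{exact} read $\kappa=\sigma=\nu=\lambda=0$ and
\[
D\Psi_2=3\rho\Psi_2,\quad\Delta\Psi_2=-3\mu\Psi_2,\quad
\delta\Psi_2=3\tau\Psi_2,\quad\bar\delta\Psi_2=-3\pi\Psi_2 .
\]
As $\Psi_2$ is real, they say that these eight spin coefficients vanish for the
conformal metric $\tilde g=\varrho^{-2}g_L$. That is, $\mathcal D_1$ and
$\mathcal D_2$ are $\tilde g$-parallel, and $\tilde g$ is locally a product
$\tilde g_1+\tilde g_2$ of surfaces.

Put $\phi=1/\varrho$. The vacuum equations give
$2(\tilde\nabla^2\phi)^\circ=-\phi\Ric(\tilde g)^\circ$. So the Hessian of $\phi$ has
no mixed part, and it is proportional to the metric on each factor. Locally,
$\phi=\phi_1+\phi_2$, with $\phi_i$ a function on the $i$-th factor. Let $Z$ be the
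rotation of $\tilde\nabla\phi_2$ by a right angle in $\mathcal D_2$; it is defined on
the whole far end, which is simply connected. Then $Z$ is Killing for $\tilde g$ and
annihilates $\phi$, so it is Killing for $g_L$. Its $g_L$-length is that of the
$\mathcal D_2$-component of $\nabla\varrho$, which tends to $0$. By (F3), $Z=0$.

Hence $\varrho$ depends only on the first factor, and
$g_L=\varrho^2\tilde g_1+\varrho^2\tilde g_2$ is a warped product. Its vacuum
equations force $\tilde g_2$ to have constant curvature $K$, and
$|\nabla\varrho|^2=K-\mathrm{const}/\varrho$. Letting $|x|\to\infty$ gives $K=1$, and
Birkhoff's theorem concludes the proof.
\end{proof}

Together, Theorems~\ref{light} and \ref{transverse} cover arbitrary photon surfaces
surrounding the sources.

\begin{cor}\label{all}
Let $L=M\times\R$ be a connected vacuum $4$-spacetime without boundary, of the form
\eqref{metric}, with an asymptotically flat end of non-zero mass. Assume that a
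non-empty photon surface $P$, possibly disconnected, is the boundary of a closed
connected region of $L$ whose slice $t=0$ is the union of the end and a compact set.
Then $L$ is locally isometric to the Schwarzschild spacetime near infinity.
\end{cor}
\begin{proof}
If $Y$ is transverse to $P$ somewhere, apply Theorem~\ref{transverse}. Otherwise the
closed hypersurface $P$ is invariant under the flow of $Y$, and so is the region it
bounds. That region is then a vacuum exterior, and Theorem~\ref{light} applies.
\end{proof}

\section{Conclusions}

We have studied the threshold case of light-convexity for isolated stationary vacuum
systems. The outcome is the following.

\begin{itemize}
\item Stationary photon surfaces enclosing the sources determine the exterior field
up to its mass, in every dimension. Staticity, connectedness of the boundary and
constancy of the lapse on it are consequences of the confinement of light. In
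particular, the lensing produced by that exterior is exactly the Schwarzschild one.

\item The same holds for surfaces confining unbound massive particles. Both results
follow from Theorem~\ref{criterion}, where the pointwise positivity of the scalar
curvature is replaced by the decomposition \eqref{squares}.

\item In spacetime dimension four, if the end has non-zero mass and is not
Schwarzschild, then every photon surface is tangent to the stationary vector field,
and none of them encloses the sources.

\item Three cases are not covered: exteriors containing an ergoregion, particle
surfaces with $\mu\geq1$, and non-stationary photon surfaces in spacetime dimension
greater than four.
\end{itemize}

\end{document}
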